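\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{Galois symmetry for\\ fractionally Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\hh}{hh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm0}{Theorem}
\theoremstyle{definition}
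\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
We prove a Galois symmetry for the Hochschild homology of a complex fractionally Calabi-Yau algebra with coefficients in the powers of its Serre bimodule. The symmetry extends to twisted fractionally Calabi-Yau algebras with diagonalisable twist, where it detects the twist.

This gives a necessary and sufficient condition for such a twist to have finite order, and so for the Nakayama automorphism of a higher preprojective algebra to have finite order. As a consequence, whether a twisted fractionally Calabi-Yau incidence algebra is fractionally Calabi-Yau depends only on the homotopy type of the poset.
\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{1em plus 0.5ex minus 0.2ex}

\section{Introduction}

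The Serre functor of a finite dimensional algebra $A$ of finite global dimension is given by the bimodule $\nu=\Hom_\C(A,\C)$. The algebra is fractionally Calabi-Yau if a power of $\nu$ is a shift of $A$. It is twisted fractionally Calabi-Yau if this holds up to an automorphism of $A$, called the twist.

Herschend and Iyama showed that connected $d$-representation finite algebras are twisted fractionally Calabi-Yau \cite{hi}. Grant showed that the twist can be removed exactly when the graded Nakayama automorphism of the higher preprojective algebra has finite order \cite{g}. For ordinary preprojective algebras of Dynkin type, finite order was proved in \cite{bbk}, and Grant and Pugh gave a uniform explanation in the Temperley-Lieb category \cite{gp}. The algebras attached to $SU(3)$ modular invariants are treated in \cite{ep}.

Behind these calculations is a general question \cite{hi,cdim}: is every twisted fractionally Calabi-Yau algebra of finite global dimension fractionally Calabi-Yau? By \cite{cdim} this is the periodicity conjecture for trivial extension algebras. For general self-injective algebras that conjecture was recently disproved by Enomoto \cite{e}.

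In this article we approach the question through arithmetic. Our main result is a symmetry which is reminiscent of the Galois symmetry of modular invariants \cite{cg}, but needs no tensor category. Dimensions of Hochschild (co)homology are always summed over all degrees.

\begin{thm0}[Corollary \ref{cor:gcd}]
Suppose that $\nu^\ell$ is a shift of $A$. Then $\dim\HH_*(A,\nu^j)$ depends only on $\gcd(j,\ell)$. If $j$ is coprime to $\ell$ then it equals $\dim\HH^*(A)$.
\end{thm0}

The full statement, Theorem \ref{thm:serre}, allows a diagonalisable twist. An automorphism of $\C$ then acts on the exponent $j$ and on the eigenvalues of the twist, while the algebra stays fixed. Complex conjugation gives the following criterion, where $A_g$ denotes $A$ with its right action twisted by $g$.

\begin{thm0}[Corollary \ref{cor:real}]
Suppose that $A$ is twisted fractionally Calabi-Yau and that its twist is diagonalisable with real eigenvalues. Then $A$ is fractionally Calabi-Yau if and only if
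\[ \dim\HH^*(A,A_g)=\dim\HH^*(A,A_{g^{-1}}) \]
for every diagonalisable automorphism $g$ with positive eigenvalues.
\end{thm0}

Theorem \ref{thm:criterion} treats complex eigenvalues. For incidence algebras the hypothesis on the twist is automatic, and the criterion is a property of the nerve of the poset. It holds, for example, when the nerve is homotopy equivalent to a closed orientable manifold or to a wedge of spheres. Posets with a greatest or least element were treated by Rognerud \cite{r}. We do not settle the general question; Remark \ref{rmk:limits} explains what is missing.

The proof uses reduction modulo primes, following the noncommutative Deligne-Illusie method of Kaledin \cite{k} in the topological form due to Mathew \cite{m}. An inequality like Proposition \ref{prop:smith} was obtained for $p=2$, under a formality hypothesis, by Lipshitz and Treumann \cite{lt}. Frobenius methods have recently been used to study $p$-curvature \cite{rez} and to bound the Hochschild degrees of fractionally Calabi-Yau categories \cite{bgw}. Two ideas are borrowed from algebraic geometry: comparing a twist with its $p$th power comes from Pink and Roessler \cite{pr}, and locating the canonical bundle by its jump in cohomology is an approach to abundance found in \cite{ckp}.

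\section{Hochschild homology of bimodules}

\subsection{Invertible bimodules}

Throughout, $A$ is a finite dimensional $\C$-algebra of finite global dimension. We work in the bounded derived category of modules over $A^e=A\otimes_\C A^\op$. It is monoidal under $\otimes=\otimes^L_A$, and we write $M^j$ for tensor powers. Every object is represented by a bounded complex of finitely generated projective bimodules. Put
\[ \hh(M)=\dim\HH_*(A,M)=\sum_i\dim H_i(A\otimes^L_{A^e}M). \]
This number is unchanged by shifts.

For $g\in\Aut(A)$, the bimodule $A_g$ is $A$ with action $a\cdot x\cdot a'=axg(a')$. We have $A_g\otimes A_{g'}\cong A_{gg'}$, and $A_g\cong A$ if and only if $g$ is inner.

\begin{lemma}\label{lem:basic}
We have:
\begin{enumerate}[(i)]
\item $\nu$ is invertible and $\hh(\nu^{-1}\otimes M)=\dim\HH^*(A,M)$;
\item $\hh(M^{-1})=\hh(M)$ for every invertible $M$;
\item $\nu\otimes A_g\cong A_g\otimes\nu$ for every $g\in\Aut(A)$.
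\end{enumerate}
\end{lemma}
\begin{proof}
The inverse of $\nu$ is $\RHom_{A^e}(A,A^e)$: see \cite[Section 4]{s}. As $A$ is perfect over $A^e$, we get $\RHom_{A^e}(A,M)\cong\nu^{-1}\otimes^L_{A^e}M$, which is (i). The linear dual of $A\otimes^L_{A^e}M$ is
\[ \RHom_{A^e}(M,\nu)\cong\RHom_{A^e}(A,\nu\otimes M^{-1}), \]
so (ii) follows from (i). Finally, the transpose of $g$ identifies $\nu$ with the bimodule obtained by twisting both of its actions by $g$, which gives (iii).
\end{proof}

\subsection{A Smith inequality}

This is the only place where we use spectra. In this subsection an undecorated $\otimes$ between spectra is the smash product.

We use the Tate diagonal $Y\to(Y^{\otimes p})^{tC_p}$ of \cite[Section III.1]{ns}. It is natural in the spectrum $Y$, and for the sphere spectrum $\Sph$ it is the unit map. For a bimodule $X$ over a ring spectrum $\Lambda$, applying it to each level of the cyclic bar construction gives a natural map
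\begin{equation}\label{eq:frob}
\THH(\Lambda,X)\longrightarrow\THH(\Lambda,X^{\otimes_\Lambda p})^{tC_p},
\end{equation}
where $C_p$ rotates the copies of $X$: see \cite{kmn}, after \cite{lm}.

\begin{proposition}\label{prop:smith}
Let $B$ be a $\Z_p$-algebra which is free of finite rank, and let $M$ be a complex of modules over $B^e=B\otimes_{\Z_p}B^\op$. Suppose that each of $B$ and $M$ is quasi-isomorphic to a complex of finitely generated projective $B^e$-modules lying in at most $2p-2$ consecutive degrees. Then their derived reductions modulo $p$ satisfy
\[ \dim_{\F_p}\HH_*(\bar B,\bar M)\leq\dim_{\F_p}\HH_*(\bar B,\bar M^p). \]
\end{proposition}
\begin{proof}
First we lift $B$ and $M$ to the $p$-complete sphere $\Sph_p$. Write $\pi_n=\pi_n\Sph_p$. The map $\tau_{\leq n}\Sph_p\to\tau_{\leq n-1}\Sph_p$ is a square-zero extension by $\pi_n[n]$ \cite[Section 7.4.1]{ha}. The obstructions to extending lifts of the algebra and of the bimodule across it lie in
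\[ \Ext^{n+3}_{B^e}(B,B\otimes_{\Z_p}\pi_n)\quad\text{and}\quad\Ext^{n+2}_{B^e}(M,M\otimes^L_{\Z_p}\pi_n). \]
For $0<n<2p-3$ these groups vanish because $\pi_n=0$. For $n\geq2p-3$ they vanish by our assumption on the lengths of the complexes. In the limit we obtain a connective $\Sph_p$-algebra $\Lambda$ lifting $B$ and a bounded below bimodule $\tilde M$ lifting $M$.

For bounded below modules over a connective ring spectrum, being finite free or being perfect can be tested after base change to $\pi_0$. So $\Lambda$ is a finite sum of copies of $\Sph_p$, and $\tilde M$ is perfect over $\Lambda\otimes_{\Sph_p}\Lambda^\op$.

As the Tate construction is lax monoidal, \eqref{eq:frob} gives a natural map
\[ \Psi_X:\THH(\Lambda,X)\otimes\F_p^{tC_p}\longrightarrow\big(\THH(\Lambda,X^{\otimes_\Lambda p})\otimes\F_p\big)^{tC_p}. \]
We claim that $\Psi_{\tilde M}$ is an equivalence. The source is exact in $X$. So is the target: as in \cite[Proposition III.1.1]{ns}, a cofibre sequence gives a finite equivariant filtration of the cyclic $p$th power whose intermediate layers are induced from the trivial group, and the Tate construction kills those layers. Both sides also invert $p$-adic equivalences. So it is enough to treat the free bimodule $X=\Lambda\otimes\Lambda$.

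In this case, the map $\Lambda=\Lambda\otimes\Sph\to X$ and the inclusion of $0$-simplices give equivalences
\[ \Lambda\simeq\THH(\Lambda,X)\quad\text{and}\quad\Lambda^{\otimes p}\simeq\THH(\Lambda,X^{\otimes_\Lambda p}). \]
They identify $\Psi_X$ with the value at $Y=\Lambda$ of the map
\[ Y\otimes\F_p^{tC_p}\longrightarrow(Y^{\otimes p}\otimes\F_p)^{tC_p} \]
induced by the Tate diagonal. This is a transformation of exact functors which invert $p$-adic equivalences, and it is the identity for $Y=\Sph$. So it is an equivalence for $Y=\Lambda$, proving the claim.

The homotopy groups of $\F_p^{tC_p}$ are one dimensional in every degree. Therefore $\pi_0$ of the source of $\Psi_{\tilde M}$ has dimension $\dim\HH_*(\bar B,\bar M)$. The target is the Tate construction on a bounded complex with homology $V_i=\HH_i(\bar B,\bar M^p)$. By the Tate spectral sequence, its $\pi_0$ has dimension at most
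\[ \sum_i\dim\hat H^i(C_p,V_i)\leq\sum_i\dim V_i, \]
because each Tate cohomology group of a cyclic group is a subquotient of the coefficient module.
\end{proof}

\subsection{From Frobenius to Galois}

Fix $\ell\geq1$. We say that a field automorphism $\sigma$ of $\C$ has \emph{exponent} $a\in\Z$ if $\sigma(\zeta)=\zeta^a$ for all $\ell$th roots of unity $\zeta$. Every $a$ coprime to $\ell$ occurs. For $t\in(\C^\times)^n$ we define $t^p$ and $\sigma(t)$ coordinatewise.

\begin{lemma}\label{lem:arith}
Let $R\subset\C$ be a finitely generated ring, $t\in(R^\times)^n$, and $f\in R[y_1^{\pm1},\ldots,y_n^{\pm1}]$. Suppose that $f(t^p)\in pR$ for all but finitely many primes $p\equiv a\pmod\ell$. Then $f(\sigma(t))=0$ for every $\sigma$ of exponent $a$.
\end{lemma}
\begin{proof}
We are free to enlarge $R$. Let $E$ be its fraction field and let $F=E\cap\overline\Q$, which is a number field. For a finite extension $F'/F$ we have $EF'\cap\overline\Q=F'$. So we may assume that $F$ is Galois over $\Q$ and contains the $\ell$th roots of unity, and that $R$ contains its ring of integers $\mathcal O$. Write
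\[ f=c_1f_1+\cdots+c_uf_u, \]
where the $c_i\in E$ are linearly independent over $F$ and the $f_i$ have coefficients in $\mathcal O$. Let $d_i\in R$ be obtained by applying $\sigma^{-1}$ to the coefficients of $f_i$ and evaluating at $t$. Then $\sigma(d_i)=f_i(\sigma(t))$, so it is enough to show that all $d_i$ are zero.

Choose a transcendence basis $z_1,\ldots,z_e\in R$ of $E$. The derivations $\partial/\partial z_k$ of $E$ have common kernel $F$. As $D$ runs over the monomials in these derivations, including $1$, the vectors $(Dc_1,\ldots,Dc_u)$ span $E^u$. Indeed, their annihilator is stable under the derivations. If it were nonzero, a vector in it of minimal support, scaled to have an entry $1$, would have all entries in $F$. This would be a linear relation between the $c_i$. So there are monomials $D_1,\ldots,D_u$ with $\Delta=\det(D_kc_i)\neq0$.

After inverting an element of $R$, we may assume that $R$ is \'etale over $\Z[z_1,\ldots,z_e]$ and contains the $c_i$, and that $\Delta$ and the nonzero $d_i$ are units. In particular, the derivations preserve $R$.

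By Chebotarev's theorem there are infinitely many primes $\mathfrak p$ of $\mathcal O$ such that $\sigma(x)\equiv x^p\pmod{\mathfrak p}$ for all $x\in\mathcal O$, where $p$ is the residue characteristic. Choose one with $p$ large. Then $p\equiv a\pmod\ell$ and $R/\mathfrak pR\neq0$. In $R/\mathfrak pR$ we have $d_i^p=f_i(t^p)$, and so $\sum_ic_id_i^p=0$. The derivations descend to this ring and kill $p$th powers, giving
\[ \sum_i(D_kc_i)\,d_i^p=0\quad\text{for all }k. \]
As $\Delta$ is a unit, every $d_i^p$ vanishes in $R/\mathfrak pR$. So no $d_i$ is a unit, and hence all are zero.
\end{proof}

\subsection{Galois symmetry}

Let $T\subset\Aut(A)$ be an algebraic torus. An isomorphism $T\cong(\C^\times)^n$ gives a $\Z^n$-grading of $A$ and an action of $\sigma\in\Aut(\C)$ on $T$. This action is independent of the isomorphism: $\sigma(t)$ has the same eigenspaces as $t$, with $\sigma$ applied to the eigenvalues. We stress that $\sigma$ is not applied to the structure constants of $A$, which may be transcendental.

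\begin{theorem}\label{thm:galois}
Let $N$ be a complex of bimodules such that $N^\ell$ is a shift of $A$ and $N\otimes A_t\cong A_t\otimes N$ for all $t\in T$. If $\sigma$ has exponent $a$ then
\[ \hh(N^j\otimes A_t)=\hh(N^{aj}\otimes A_{\sigma(t)}) \]
for all $j\in\Z$ and $t\in T$.
\end{theorem}
\begin{proof}
Let $c$ denote the left hand side. It is enough to show that the right hand side is at least $c$, as we can then apply the same inequality to $\sigma^{-1}$.

For $i\in\Z/\ell$, choose a bounded complex $N_i$ of finitely generated projective bimodules which represents $N^i$ up to shift. Up to shifts, there are homotopy equivalences
\begin{equation}\label{eq:htpy}
N_i\otimes N_{i'}\simeq N_{i+i'}\quad\text{and}\quad N_j\otimes A_t\simeq A_t\otimes N_j.
\end{equation}
Choose a finitely generated ring $R\subset\C$ over which all of the following are defined: the graded algebra $A$, the elements $t^{\pm1}$, the complexes $N_i$, the homotopy equivalences \eqref{eq:htpy}, and a finite projective bimodule resolution of $A$ together with a linear contraction. After inverting an element we may assume that $R$ is smooth over $\Z$. We keep the same notation for these objects over $R$.

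Let $y=(y_1,\ldots,y_n)$ be the universal element of $T$. Then $A\otimes_{A^e}(N_{aj}\otimes A_y)$ is a bounded complex of finitely generated projective $R[y^{\pm1}]$-modules. The points at which its fibre has homology of total dimension at least $c$ form a closed set. Let $f\in R[y^{\pm1}]$ vanish on this set. We must show that $f(\sigma(t))=0$.

Let $p\equiv a\pmod\ell$ be a prime which is larger than the number of terms in each of our complexes. Let $\mathfrak m$ be a maximal ideal of $R$ containing $p$, with finite residue field $K$. By smoothness, $R\to K$ lifts to a map from $R$ to the Witt vectors $W=W(K)$. Put
\[ B=A\otimes_RW\quad\text{and}\quad M=(N_j\otimes A_t)\otimes_RW. \]
As $W$ is finite \'etale over $\Z_p$, the ring $B\otimes_WB^\op$ is a direct factor of $B\otimes_{\Z_p}B^\op$. So Proposition \ref{prop:smith} applies, and the Hochschild homology groups in it can be computed over $K$. By \eqref{eq:htpy}, $\bar M^p$ is a shift of the reduction of $N_{aj}\otimes A_{t^p}$. Writing $\hh_K$ for dimensions computed over $K$, we get
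\[ c\leq\hh_K(N_j\otimes A_t)\leq\hh_K(N_{aj}\otimes A_{t^p}), \]
where the first inequality is semicontinuity. Hence $f(t^p)\in\mathfrak m$.

The ring $R/pR$ is reduced and finitely generated, so its maximal ideals have zero intersection. Thus $f(t^p)\in pR$, and Lemma \ref{lem:arith} gives $f(\sigma(t))=0$.
\end{proof}

\section{Fractionally Calabi-Yau algebras}

\subsection{Powers of the Serre bimodule}

\begin{definition}
The algebra $A$ is \emph{twisted fractionally Calabi-Yau}, with \emph{twist} $\phi\in\Aut(A)$, if $\nu^\ell\cong A_\phi[m]$ for some $\ell\geq1$ and $m\in\Z$. It is \emph{fractionally Calabi-Yau} if this holds, for some $\ell$ and $m$, with $\phi=1$.
\end{definition}

The first condition is equivalent to $\nu^\ell\cong A[m]$ as one-sided complexes \cite[Section 4]{hi}. When it holds, $A$ is fractionally Calabi-Yau if and only if $\phi$ has finite order in $\Out(A)$.

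We can replace $(\ell,m,\phi)$ by $(k\ell,km,\phi^k)$, and a diagonalisable automorphism has a power which lies in a torus. \emph{Until Corollary \ref{cor:real} we assume that $\nu^\ell\cong A_\phi[m]$ with $\phi$ in a torus $T\subset\Aut(A)$.} Fix $r\in T$ with $r^\ell=\phi$.

\begin{theorem}\label{thm:serre}
If $\sigma$ has exponent $a$ then, for all $j\in\Z$ and $g\in T$,
\[ \hh(\nu^j\otimes A_g)=\hh(\nu^{aj}\otimes A_{g'}),\quad\text{where }g'=r^{-aj}\sigma(r^jg). \]
\end{theorem}
\begin{proof}
Let $N=\nu\otimes A_{r^{-1}}$. By Lemma \ref{lem:basic}(iii), $N$ commutes with each $A_t$ for $t\in T$, and we have $N^\ell\cong A[m]$ and $\nu^j\otimes A_g\cong N^j\otimes A_{r^jg}$. Now apply Theorem \ref{thm:galois}.
\end{proof}

\begin{corollary}\label{cor:gcd}
If $\nu^\ell\cong A[m]$ then $\hh(\nu^j)$ depends only on $\gcd(j,\ell)$. For $j$ coprime to $\ell$ it equals $\dim\HH^*(A)$.
\end{corollary}
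\begin{proof}
Take $T$ trivial. Two residues modulo $\ell$ with the same greatest common divisor with $\ell$ differ by a unit, and $\hh(\nu^{-1})=\dim\HH^*(A)$ by Lemma \ref{lem:basic}(i).
\end{proof}

\begin{example}
Let $A$ be the path algebra of a Dynkin quiver with Coxeter number $h$. Then $\nu^h\cong A[h-2]$ \cite{my} and $\HH^*(A)=\C$, so $\hh(\nu^j)=1$ for all $j$ coprime to $h$. Coprimality is needed: $\hh(\nu^0)$ is the number of vertices.
\end{example}

For $g\in\Aut(A)$, write
\[ b(g)=\dim\HH^*(A,A_g)=\hh(\nu^{-1}\otimes A_g). \]
This depends only on the class of $g$ in $\Out(A)$.

\begin{corollary}\label{cor:b}
For all $g\in T$ we have:
\begin{enumerate}[(i)]
\item $b(g)=b\big(r\,\sigma(r)^{-1}\sigma(g)\big)$ if $\sigma$ has exponent $1$;
\item $b(g)=b\big(r\,\bar r\,\bar g^{-1}\big)$, where the bar denotes complex conjugation on $T$.
\end{enumerate}
\end{corollary}
\begin{proof}
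Take $j=-1$ in Theorem \ref{thm:serre}. With $a=1$ we get (i). Complex conjugation has exponent $-1$, so $b(g)=\hh(\nu\otimes A_{g'})$ with $g'=r^{-1}\bar r^{-1}\bar g$. Now (ii) follows from Lemma \ref{lem:basic}(ii).
\end{proof}

\subsection{The order of the twist}

The inner automorphisms in $T$ form a closed subgroup. This is the common kernel of the characters $\chi$ of $T$ which are trivial on it. For these characters, we call the numbers $\chi(g)$ the \emph{monodromies} of $g\in T$. So $g$ has finite order in $\Out(A)$ if and only if its monodromies are roots of unity.

We call an automorphism \emph{positive} if it is diagonalisable with positive real eigenvalues. The weights of $A$ generate the character group of $T$, so positive elements of $T$ have positive monodromies. In particular, a positive element of finite order in $\Out(A)$ is inner.

The symmetries in Corollary \ref{cor:b} are useful because $b$ has almost no translation symmetry.

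\begin{lemma}\label{lem:jump}
If $g\in T$ satisfies $b(g^k)=b(1)$ for all $k\in\Z$, then $g$ has finite order in $\Out(A)$.
\end{lemma}
\begin{proof}
Let $T_0$ be the identity component of the Zariski closure of $\langle g\rangle$. Each function $t\mapsto\dim\HH^i(A,A_t)$ is upper semicontinuous, so $b\geq b(1)$ on $T_0$. Therefore each of these functions is constant on a neighbourhood of $1$ in $T_0$. In particular, the spaces
\[ \HH^0(A,A_t)=\{x\in A: ax=x\,t(a)\text{ for all }a\in A\} \]
form a vector bundle there. Its fibre at $t=1$ contains the unit of $A$, so nearby fibres contain invertible elements. Hence all $t\in T_0$ near $1$ are inner. These generate $T_0$, which contains a power of $g$.
\end{proof}

\begin{proposition}\label{prop:abs}
The monodromies of $\phi$ have absolute value $1$ if and only if $b(g)=b(g^{-1})$ for all positive $g\in T$.
\end{proposition}
\begin{proof}
The element $w=r\bar r$ is positive, and $\chi(w)^\ell=|\chi(\phi)|^2$ for all characters $\chi$. So the first condition says that $w$ is inner. By Corollary \ref{cor:b}(ii),
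\begin{equation}\label{eq:duality}
b(g)=b(wg^{-1})\quad\text{for all positive }g\in T.
\end{equation}
If $w$ is inner then this is the second condition. Conversely, the second condition and \eqref{eq:duality} give $b(w^k)=b(w^{-k})=b(w^{k+1})$ for all $k\in\Z$. By Lemma \ref{lem:jump}, $w$ has finite order in $\Out(A)$, and so it is inner.
\end{proof}

\begin{theorem}\label{thm:criterion}
The algebra $A$ is fractionally Calabi-Yau if and only if all of the following hold:
\begin{enumerate}[(i)]
\item $b(g)=b(g^{-1})$ for all positive $g\in T$;
\item $b(\sigma(g))=b(g)$ for all $g\in T$ and all $\sigma\in\Aut(\C)$ which fix every root of unity;
\item the monodromies of $\phi$ are algebraic integers.
\end{enumerate}
\end{theorem}
\begin{proof}
If $A$ is fractionally Calabi-Yau then the monodromies are roots of unity, giving (iii). After changing $\ell$ we can take $\phi=r=1$, and then Corollary \ref{cor:b} gives (i) and (ii).

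Conversely, suppose the three conditions hold, and let $\lambda$ be a monodromy of $\phi$. Let $\sigma$ fix every root of unity. By (ii) and Corollary \ref{cor:b}(i), the function $b$ on $T$ is invariant under translation by $r\,\sigma(r)^{-1}$. By Lemma \ref{lem:jump} this element has finite order in $\Out(A)$, so $\lambda/\sigma(\lambda)$ is a root of unity.

As $\lambda$ is algebraic it has finitely many conjugates. So some power $\lambda^k$ with $k\geq1$ is fixed by all such $\sigma$, and therefore lies in a cyclotomic field. By (i) and Proposition \ref{prop:abs} we have $|\lambda^k|=1$. Complex conjugation commutes with the automorphisms of a cyclotomic field, so every conjugate of $\lambda^k$ has absolute value $1$. By (iii) and Kronecker's theorem, $\lambda$ is a root of unity.
\end{proof}

\begin{corollary}\label{cor:real}
Let $A$ be twisted fractionally Calabi-Yau, with a twist which is diagonalisable with real eigenvalues. Then $A$ is fractionally Calabi-Yau if and only if $b(g)=b(g^{-1})$ for every positive $g\in\Aut(A)$.
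\end{corollary}
\begin{proof}
Every positive automorphism lies in a torus, namely the Zariski closure of the group it generates. So necessity follows from Proposition \ref{prop:abs} with $\phi=1$. For sufficiency, replace $\phi$ by the positive automorphism $\phi^2$. Its monodromies are positive, and they have absolute value $1$ by Proposition \ref{prop:abs}. So it is inner.
\end{proof}

The hypothesis on the twist is often automatic. We call $A$ \emph{real schurian} if it is the complexification of a bound quiver algebra $A_\R=\R Q/I$ and $\dim e_iAe_j\leq1$ for all vertices $i,j$.

\begin{lemma}\label{lem:schurian}
A twisted fractionally Calabi-Yau real schurian algebra has a positive twist which fixes every $e_i$.
\end{lemma}
\begin{proof}
The $\ell$th power of the Serre bimodule of $A_\R$ has homology in a single degree. By the Noether-Deuring theorem this homology is free of rank one as a one-sided module, so the twist can be chosen in $\Aut(A_\R)$. After composing with an inner automorphism it permutes the $e_i$, and after passing to a power it fixes them. It then acts on each $e_iAe_j$ by a real scalar, and its square is positive.
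\end{proof}

\subsection{Incidence algebras}

Let $P$ be a finite connected poset with nerve $|P|$, and let $A$ be its incidence algebra, with basis $e_{xy}$ for $x\leq y$. This algebra is real schurian.

An automorphism $g$ which fixes the idempotents $e_{xx}$ has the form $e_{xy}\mapsto c_{xy}e_{xy}$, where $c_{xy}c_{yz}=c_{xz}$. The cocycle $c$ defines a rank one local system $L_g$ on $|P|$. The reduced bar resolution relative to these idempotents identifies the Hochschild cochains of $A_g$ with the simplicial cochains of $L_g$, exactly as in the untwisted case \cite{gs}. So
\[ b(g)=\dim H^*(|P|,L_g). \]
The positive $g$ of this form all lie in one torus $T$, the identity component of the group of cocycles. They give every rank one local system with positive real monodromy.

\begin{corollary}\label{cor:poset}
Suppose that the incidence algebra $A$ of $P$ is twisted fractionally Calabi-Yau. Then it is fractionally Calabi-Yau if and only if
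\[ \dim H^*(|P|,L)=\dim H^*(|P|,L^{-1}) \]
for every rank one local system $L$ with positive real monodromy. This is the case if $|P|$ is homotopy equivalent to either of the following:
\begin{enumerate}[(i)]
\item a closed orientable manifold;
\item a finite CW complex whose number of cells is the sum of its Betti numbers, such as a wedge of spheres.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:schurian} we can take $\phi\in T$ positive, so the criterion is Proposition \ref{prop:abs}. In case (i) it holds by Poincar\'e duality.

In case (ii), a nontrivial $L$ has $H^0(|P|,L)=0$, so its cellular cochain complex has a nonzero differential. Hence $\dim H^*(|P|,L)$ is less than the number of cells, which is $b(1)$. But \eqref{eq:duality} gives $b(w)=b(1)$. So $L_w$ is trivial, which means that $w$ is inner. Then $\phi^2=w^\ell$ is inner.
\end{proof}

\subsection{Higher preprojective algebras}

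Recall that $A$ is \emph{$d$-representation finite} if it has global dimension at most $d$ and has a $d$-cluster tilting module. Suppose also that $A$ is basic and connected. Its higher preprojective algebra $\Pi=\bigoplus_{j\geq0}H^0(\nu^{-j}[jd])$ is then a graded Frobenius algebra. We use two known results.

\begin{theorem}[{\cite[Theorem 1.1]{hi}, \cite{g}}]\label{thm:known}
Such an algebra $A$ is twisted fractionally Calabi-Yau. It is fractionally Calabi-Yau if and only if the graded Nakayama automorphism of $\Pi$ has finite order, up to inner automorphisms.
\end{theorem}

Combining this with Corollary \ref{cor:real} and Lemma \ref{lem:schurian} gives a test which involves neither $\Pi$ nor the Serre functor.

\begin{corollary}
Let $A$ be a connected real schurian $d$-representation finite algebra. The graded Nakayama automorphism of $\Pi$ has finite order, up to inner automorphisms, if and only if $\dim\HH^*(A,A_g)=\dim\HH^*(A,A_{g^{-1}})$ for every positive $g\in\Aut(A)$.
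\end{corollary}

\begin{remark}\label{rmk:limits}
We do not know whether the conditions of Theorem \ref{thm:criterion} always hold, and we have not treated twists which are not diagonalisable.

Equation \eqref{eq:duality} can be read as a numerical Poincar\'e duality with orientation character $w$, and the duality alone does not force $w$ to be trivial. For example, the presentation complex of the group $\langle x,y\mid yxy^{-1}=x^2\rangle$ has nonzero twisted homology at exactly two characters, $y\mapsto1$ and $y\mapsto2$, each with total dimension $2$. So it satisfies such a duality with $w\neq1$. By Corollary \ref{cor:poset}, a twisted fractionally Calabi-Yau poset with this homotopy type would answer the question of \cite{cdim} negatively. We do not know whether one exists.
\end{remark}

\end{document}
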